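# The lower tail of the KPZ equation on a ring in the weak noise limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-point Freidlin–Wentzell large deviations of the Stochastic Heat Equation (SHE) on a ring, with the delta or the flat initial condition. For every ring length, every time horizon, and every level below the typical value, we prove an exact formula for the rate function. The formula is the maximum of an explicit concave functional of one function of one real variable, and the maximizer is a conformal map onto a comb domain. As an application, we prove the finite-size transition in the deep lower tail predicted by Smith, Meerson, and Sasorov. We locate the transition and show that its order is $7/2$.

## 1. Introduction

The Kardar–Parisi–Zhang (KPZ) equation models a randomly growing interface, and its solution is the logarithm of the solution of the SHE. When the noise is weak, the cost of an atypical height is the least energy of a deterministic potential that produces this height. The study of this minimization problem is called the weak noise theory.

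On the line, the problem is exactly solvable. The one-point rate function was found in the physics works [LMRS16, SM18] for the delta and flat initial conditions. The Euler–Lagrange equations form an integrable Nonlinear Schrödinger (NLS) system [JKM16], which was solved by inverse scattering in [KL21, KL22]. The large deviation principle was proven in [LT21]. For the delta initial condition, the formula for the rate function was proven in [Tsa23] on a range that includes the whole lower tail.

Less is known on a ring. The physics work [SMS18] studied the flat initial condition. Having no exact solution for a general height and ring length, it analyzed several limiting regimes. In particular, it predicted that the deep lower tail changes from a $5/2$ power law to a Gaussian law through a transition of fractional order. We are not aware of an exact formula at finite length and finite time, at any level of rigor.

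Our main result, Theorem 2.1, gives such a formula for the entire lower tail. Corollary 2.3 uses it to prove the predicted transition. We do not treat the upper tail.

Let us describe the difficulty and the proof. On the line, the initial and terminal conditions fix two scattering coefficients, and a scalar factorization gives the other two [KL21, Tsa23]. On a ring, the conserved object is a Floquet discriminant with infinitely many gaps in unknown positions. As in those works, we evaluate the auxiliary linear problem at the two boundary times. We then compare the two Floquet solutions across the time interval. The logarithm of the resulting ratio turns out to be a Lagrange multiplier for a concave maximization problem, and this problem determines the gaps.

We close with some related works. Other regimes of finite-volume growth are treated in [BD00] (long-time cumulants), in [Pro16, BL18, BLL26] (the relaxation scale), and in [DGK23] (fluctuation exponents). Integrals of the dilogarithm of a quasimomentum, like the one in our formula, appear in semiclassical norms of Bethe states [GSV12, Kos12]. We do not use the Bethe ansatz.

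**Outline.** Section 2 states the results. Section 3 describes the minimizer and its spectrum, and Section 4 constructs the multiplier. Sections 5 and 6 prove Theorem 2.1 and Corollary 2.3. Appendix A contains the kernel estimates and the large deviation principle.

## 2. Results and discussions

### 2.1. The variational problem

Fix $L,T>0$ and let $\mathbb T=\mathbb R/L\mathbb Z$. We identify functions on $\mathbb T$ with periodic functions. With $\xi$ the spacetime white noise on $[0,T]\times\mathbb T$, consider
$$\partial_tZ_\varepsilon=\tfrac12\partial_{xx}Z_\varepsilon+\sqrt\varepsilon\,\xi Z_\varepsilon .$$
By scaling, the limit $\varepsilon\to0$ is the short-time limit in which the time is $\varepsilon^2T$ and the ring has length $\varepsilon L$. We treat two initial conditions. Each comes with an index $\beta$ and a weight $\mathsf g_z$, for $z>0$:
$$\begin{aligned}
&\text{delta:}&&Z_\varepsilon(0,\cdot)=\delta_0,&&\beta=1,&&\mathsf g_z(k)=z\,e^{-Tk^2/2};\\
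&\text{flat:}&&Z_\varepsilon(0,\cdot)=1,&&\beta=2,&&\mathsf g_z(k)=z^2k^{-2}e^{-Tk^2}.
\end{aligned}$$

For $w\in L^2([0,T]\times\mathbb T)$, let $q$ solve $\partial_tq=\frac12\partial_{xx}q+wq$ with the same initial condition. Set $Q(w)=q(T,0)$ and $a_0=Q(0)$, and define
$$\phi(a)=\inf\big\{\tfrac12\|w\|_2^2:Q(w)=a\big\},\qquad \Psi(z)=\inf_w\big\{\tfrac12\|w\|_2^2+zQ(w)\big\}.\tag{2.1}$$
By Lemma A.2, $Z_\varepsilon(T,0)$ satisfies the large deviation principle with speed $\varepsilon^{-1}$ and rate function $\phi$. Since $Z_\varepsilon\ge0$, Varadhan's lemma gives
$$\Psi(z)=-\lim_{\varepsilon\to0}\varepsilon\log\mathbb E\,e^{-zZ_\varepsilon(T,0)/\varepsilon}.$$

### 2.2. Main result

Let $\mathbb H$ be the open upper half plane. Let $\mathcal K_L$ be the convex set of functions $\kappa$, holomorphic on $\mathbb H$ and continuous on $\overline{\mathbb H}$, with the following properties. We write $\kappa=\theta+im$ on $\mathbb R$.

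- We have $\kappa(-\bar k)=-\overline{\kappa(k)}$, and $\kappa(k)=kL/2+O(1/|k|)$ as $k\to\infty$ in $\overline{\mathbb H}$.
- We have $m\ge0$ and $\int k^2m\,dk<\infty$, and $\theta$ is nondecreasing.

The even function $m$ determines $\kappa$. Indeed, $\theta=kL/2+\mathcal Hm$, where $\mathcal Hm(k)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{m(s)}{s-k}ds$. Set $N(\kappa)=\frac1\pi\int m\,dk$ and
$$\mathcal Y_z(\kappa)=\frac1{\beta\pi}\int_{\mathbb R}dk\int_0^{m(k)}ds\;\log\frac{\mathsf g_z(k)}{|2\sin(\theta(k)+is)|^2}.\tag{2.2}$$
The integral converges by (5.1) below.

**Theorem 2.1.** *Fix any $L,T>0$ and either initial condition.*

*(a) For every $z>0$, the functional $\mathcal Y_z$ is concave on $\mathcal K_L$, and*
$$\Psi(z)=\max_{\kappa\in\mathcal K_L}\mathcal Y_z(\kappa).\tag{2.3}$$

*(b) The maximizer is unique. It maps $\mathbb H$ conformally onto a comb $\mathbb H\setminus\bigcup_{n\in\mathbb Z}[\pi n,\pi n+i\ell_n]$, with $\ell_n=\ell_{-n}>0$ for all $n$.*

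*(c) For every $a\in(0,a_0)$,*
$$-\lim_{\varepsilon\to0}\varepsilon\log\mathbb P[Z_\varepsilon(T,0)\le a]=\phi(a)=\max_{\kappa\in\mathcal K_L}\Big\{\mathcal Y_1(\kappa)+N(\kappa)\log\frac{N(\kappa)}a-N(\kappa)\Big\}.$$

**Remark 2.2.** By (b), one may restrict (2.3) to comb maps, which are parametrized by the sequence $(\ell_n)$. For these maps, $\theta\in\pi\mathbb Z$ wherever $m>0$. For the delta initial condition, the formula then reads
$$\Psi(z)=\max_{(\ell_n)}\ \frac1\pi\int_{\mathbb R}dk\int_0^{m(k)}ds\;\log\frac{ze^{-Tk^2/2}}{4\sinh^2s}.$$
This replaces the formula $-\mathrm{Li}_{5/2}(-z)/\sqrt{2\pi T}$ that holds on the line.

### 2.3. Application to the deep lower tail

For $\lambda>0$, set
$$\Theta(\lambda)=\frac{15}{16}\sup_{\kappa\in\mathcal K_{8\lambda/\pi}}\mathcal Q(m),\qquad \mathcal Q(m)=\int_{\mathbb R}\big(2(1-x^2)m-m^2\big)dx .$$

**Corollary 2.3.** *Fix $T,\lambda>0$, and let $H\to\infty$ with $L=\lambda\cdot\frac{2\beta}\pi\sqrt{2TH}$. Then*
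$$H^{-5/2}\phi(e^{-H})\longrightarrow\frac{4\beta}{15\pi}\sqrt{\frac2T}\;\Theta(\lambda).\tag{2.4}$$
*We have $\Theta(\lambda)=1$ for $\lambda\ge1$ and $\Theta(\lambda)<1$ for $\lambda<1$. Further,*
$$1-\Theta(\lambda)\sim\frac{48\sqrt3}{7\pi^2}(1-\lambda)^{7/2}\ \text{ as }\lambda\uparrow1,\qquad \Theta(\lambda)\sim\frac{15}4\lambda\ \text{ as }\lambda\downarrow0.\tag{2.5}$$

Thus, for $\lambda\ge1$ the tail agrees to leading order with the tail on the line. As $\lambda\downarrow0$, it becomes the Gaussian tail $LH^2/(2T)$. The two initial conditions share the same scaling function.

### 2.4. Notation and Floquet theory

We write $C$ for a finite constant that may change from line to line. We use the Floquet theory of the two equations
$$\psi'=\begin{pmatrix}-ik/2&u\\u&ik/2\end{pmatrix}\psi\quad\text{(Dirac)},\qquad -\psi''+v\psi=\tfrac{k^2}4\psi\quad\text{(Hill)}.$$
Here $u$ is real, $v$ is positive, and both are smooth and $L$-periodic. Let $\Delta(k)$ be the trace of the monodromy matrix. The following facts are standard; see [MO75, KK95, Kor12, GK14].

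**(F1)** We have $\Delta=2\cos\kappa$ for a function $\kappa\in\mathcal K_L$, the *quasimomentum*, which maps $\mathbb H$ conformally onto a comb with slits at $\pi\mathbb Z$.

**(F2)** The zeros of $\Delta^2-4$ are real points $k_n^-\le k_n^+<k_{n+1}^-$, $n\in\mathbb Z$, with $k_{-n}^-=-k_n^+$. We call them *edges*. On the $n$-th *gap* $(k_n^-,k_n^+)$, we have $\theta=\pi n$ and $m>0$. On the $n$-th *band* $(k_n^+,k_{n+1}^-)$, we have $m=0$ and $\Delta'\neq0$, and $\theta$ increases from $\pi n$ to $\pi(n+1)$.

**(F3)** If $k_n^-=k_n^+$, the monodromy matrix there is $\pm I$. Otherwise both edges are simple zeros of $\Delta^2-4$.

**(F4)** The quantity $N(\kappa)$ equals $\int_{\mathbb T}u^2$ in the Dirac case and $\int_{\mathbb T}v$ in the Hill case.

## 3. The minimizer and its spectrum

### 3.1. The nonlinear Schrödinger equations

Let $K_w(s,x';t,x)$ be the fundamental solution of $\partial_t-\frac12\partial_{xx}-w$ on $\mathbb T$. By Lemma A.1, the function $Q$ is positive, convex, and smooth on $L^2$. By the Markov property, its gradient is $q(t,x)K_w(t,x;T,0)$.

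Hence, for $z\ge0$, the second problem in (2.1) is strongly convex and has a unique minimizer $w=w_z$. Comparing the first-order conditions gives $\|w_z-w_{z'}\|_2\le|z-z'|\,\|\nabla Q(w_z)\|_2$, so $w_z$ is continuous in $z$.

Set $p(t,x)=zK_w(t,x;T,0)$. The first-order condition is $w=-pq$, so
$$\partial_tq=\tfrac12\partial_{xx}q-pq^2,\qquad-\partial_tp=\tfrac12\partial_{xx}p-p^2q,\qquad p(T,\cdot)=z\delta_0.\tag{3.1}$$
For $z>0$, both functions are positive for $0<t<T$, and so is $p(0,\cdot)$. They are continuous on $[0,T]\times\mathbb T$ away from the points that carry a delta function. By parabolic regularity they are smooth for $0<t<T$, and for $0\le t<T$ in the flat case. The semigroup property gives
$$N:=\int_{\mathbb T}(pq)(t,x)\,dx=zQ(w_z),\qquad 0<t<T.\tag{3.2}$$

Uniqueness of the minimizer shows that $w$, $p$, and $q$ are even in $x$. In the delta case it also gives $w(T-t,x)=w(t,x)$, and hence $p(t,x)=zq(T-t,x)$.

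### 3.2. The Lax pair at the boundary times

Equations (3.1) are the compatibility condition of $\partial_x\psi=U\psi$ and $\partial_t\psi=V\psi$, where
$$U=\begin{pmatrix}-ik/2&p\\q&ik/2\end{pmatrix},\qquad V=\frac12\begin{pmatrix}k^2/2+pq&ikp-\partial_xp\\ikq+\partial_xq&-k^2/2-pq\end{pmatrix}.\tag{3.3}$$
This is the Lax pair of [KL21, Tsa23], up to the sign of $p$.

Let $M(t,k)$ be the transfer matrix of the $x$-equation from $-L/2$ to $L/2$. On the lines $x=\pm L/2$, evenness and periodicity give $\partial_xp=\partial_xq=0$, so $V$ is continuous there for $t\in[0,T]$. Let $W(t,k)$ be the transfer matrix of the $t$-equation along these lines, from $0$ to $t$. It is entire in $k$, and
$$\det W=1,\qquad\|W\|\le e^{C(1+|k|^2)}.$$

As $t\to T$, the transfer matrices of the $x$-equation converge. The convergence is bounded on compact sets and locally uniform off $L\mathbb Z$. To see this, expand in the off-diagonal part of $U$. The factors $p$ and $q$ alternate in each iterated integral. The positive function $p(t,\cdot)$ converges weakly to $z\delta_0$, and $q(t,\cdot)$ converges uniformly. The limiting system is
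$$\psi_1'=-\tfrac{ik}2\psi_1\ \text{ off }L\mathbb Z,\qquad\psi_1(0^+)-\psi_1(0^-)=z\psi_2(0),\qquad\psi_2'=\tfrac{ik}2\psi_2+q\psi_1,\tag{3.4}$$
with the same jump rule at every point of $L\mathbb Z$. Starting from $\psi(-L/2)=(0,1)$, we find
$$M_{12}(T,k)=z.\tag{3.5}$$

Set $d(k)=M_{21}(0,k)$. In the delta case, the same argument at $t=0$ gives $d\equiv1$. In the flat case $q(0,\cdot)=1$, so $\psi_2(0,\cdot)$ solves the Hill equation with $v=p(0,\cdot)$. Then $d(k)$ is the value at $L/2$ of the solution with value $0$ and slope $1$ at $-L/2$.

Compatibility and the above limits give $M(t)=W(t)M(0)W(t)^{-1}$ for all $t\in[0,T]$.

### 3.3. The quasimomentum

Fix $z>0$. The trace $\Delta=\operatorname{tr}M$ does not depend on $t$. In the delta case, the $x$-equation at $t=T/2$ is conjugate, by a constant diagonal matrix, to the Dirac equation with $u=\sqrt z\,q(T/2,\cdot)$. In the flat case, it is equivalent at $t=0$ to the Hill equation.

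Therefore (F1)–(F4) apply. Let $\kappa_z=\theta_z+im_z\in\mathcal K_L$ be the quasimomentum. By (3.2) and (F4),
$$N(\kappa_z)=N=zQ(w_z).\tag{3.6}$$
By (3.5), the matrix $M$ is never $\pm I$. Hence every gap is open.

In the flat case, the zeros of $d$ correspond to Dirichlet eigenvalues. These are positive and simple, so the zeros of $d$ are real and simple. Each Dirichlet eigenfunction is even or odd, so its slopes at $\pm L/2$ agree up to sign. Thus every zero of $d$ is an edge.

## 4. The ratio of the Floquet solutions

This section proves the following statement. Throughout, $z>0$ and $\kappa=\kappa_z$.

**Proposition 4.1.** *There is a function $f$, holomorphic on $\mathbb H$ and continuous on $\overline{\mathbb H}\setminus\{0\}$, with at most a logarithmic singularity at $0$ and with $f(-\bar k)=\overline{f(k)}$, such that the following holds. Define real functions $h$ and $\sigma$ on $\mathbb R\setminus\{0\}$ by*
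$$f=\log\mathsf g_z+h+i(kL-\sigma).$$

*(a) We have $h>0$ on the bands, and $h=0$ elsewhere.*

*(b) We have $\sigma=(2n+1)\pi$ on the $n$-th band for $n\ge0$, and $|\sigma-2n\pi|<\pi$ on the $n$-th gap for $n\ge1$. On $(0,k_0^+)$, we have $\sigma<\pi$.*

*(c) As $\rho\to\infty$, $\int_0^\pi|f(\rho e^{i\omega})|\,d\omega\to0$.*

### 4.1. The construction

For $k\in\overline{\mathbb H}$, let $\psi^\pm$ solve both equations of the Lax pair, with
$$\psi^\pm(T,-L/2)=\big(1,\ (e^{\pm i\kappa}-M_{11}(T))/z\big).$$
By (3.5) these vectors are eigenvectors of $M(T)$, so $\psi^\pm(t,x+L)=e^{\pm i\kappa}\psi^\pm(t,x)$. Set
$$e_\pm(k)=\psi_2^\pm(0,-L/2),\qquad\mathcal E=e_+/e_-,\qquad h=\beta\log|\mathcal E|.$$
We can write $e_\pm=e_0\pm ie_1\sin\kappa$, where $e_0$ and $e_1$ are entire and bounded by $e^{C(1+|k|^2)}$.

**Lemma 4.2.** *The function $\mathcal E$ is continuous and nonzero on $\overline{\mathbb H}$. It is holomorphic near every point other than an edge, and holomorphic in $\zeta=\sqrt{k-k_*}$ near an edge $k_*$. We have $|\mathcal E|=1$ on the gaps and $\mathcal E^\beta>0$ on the bands. Further, $\mathcal E(-\bar k)=\overline{\mathcal E(k)}$ and $|h(k)|\le C(1+|k|^2)$.*

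*Proof.* Suppose that $k$ is not an edge. The Wronskian $D=\det(\psi^+,\psi^-)$ is a nonzero constant. Diagonalizing $M$ gives, at $x=-L/2$,
$$M_{12}=-2i\sin\kappa\;\psi_1^+\psi_1^-/D,\qquad M_{21}=2i\sin\kappa\;\psi_2^+\psi_2^-/D.$$
Use the first identity at $t=T$ and the second at $t=0$. This yields
$$e_+e_-=-d/z,\qquad\mathcal E=-ze_+^2/d.\tag{4.1}$$
Hence $\mathcal E$ is finite, nonzero, and holomorphic away from the edges.

Near an edge, $e_\pm$ are holomorphic in $\zeta$, and $e_-(\zeta)=e_+(-\zeta)$. If $d(k_*)\ne0$, then $\mathcal E(k_*)=1$. If $d(k_*)=0$, then $e_+$ has a simple zero in $\zeta$ by (4.1), and $\mathcal E(k_*)=-1$.

Complex conjugation maps solutions at $k$ to solutions at $-\bar k$, which gives the stated symmetry. For real $k$, the map
$$\psi(t,x)\mapsto\operatorname{diag}(1,-1)\,\overline{\psi(t,-x)}$$
also preserves solutions, because $p$ and $q$ are even. It changes the multiplier $e^{i\kappa}$ into $e^{i\bar\kappa}$. Up to scalars, it therefore fixes $\psi^\pm$ on the bands and exchanges them on the gaps.

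Now $e_\pm=\psi_2^\pm(0,x)/\psi_1^\pm(T,x)$ both at $x=-L/2$ and at $x=L/2$. Hence $e_\pm=-\overline{e_\pm}$ on the bands, and $e_-=-\overline{e_+}$ on the gaps. With (4.1), this gives $\mathcal E^\beta>0$ and $|\mathcal E|=1$, respectively.

Finally,
$$\mathcal E+\mathcal E^{-1}=-2z\big(e_0^2-e_1^2(1-\Delta^2/4)\big)/d.$$
The right side has no poles, by what we have shown. It is thus an entire quotient of two entire functions bounded by $e^{C(1+|k|^2)}$. Its Nevanlinna characteristic at radius $r$ is $O(r^2)$, so it obeys a bound of the same form. The bound on $h$ follows. ∎

Define
$$F(k)=-\mathsf g_z(k)\,\mathcal E(k)^\beta e^{ikL}.$$

### 4.2. Asymptotics along the imaginary axis

**Lemma 4.3.** *As $y\to+\infty$, $F(iy)\to1$.*

*Proof.* Set $k=iy$ and $(\chi,\varphi)=e^{ikx/2-k^2t/4}\psi^+$. The Lax pair becomes
$$\partial_x\chi=p\varphi,\qquad\partial_x\varphi=ik\varphi+q\chi,\qquad2\partial_t\varphi=-(k^2+pq)\varphi+(ikq+\partial_xq)\chi.$$
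These equations imply $\partial_t\varphi=\frac12\partial_{xx}\varphi+w\varphi$. Also, $\varphi(t,x+L)=e^{-\tilde yL}\varphi(t,x)$, where
$$\tilde y=\frac y2-\frac{i\kappa(iy)}L=y+\frac N{Ly}+o(1/y).\tag{4.2}$$
Here we used (3.6) and Cauchy's formula $\kappa(k)=\frac{kL}2+\frac1\pi\int\frac{m_z(s)}{s-k}ds$.

We claim that $\partial_x\varphi/\varphi=-y+O(1/y)$ at $t=0$, uniformly on $(-L,0)$. In the delta case the ratio is exactly $-y$. In the flat case, $\psi_2^+(0,\cdot)$ is the decaying Floquet solution of the Hill equation below the spectrum. Its logarithmic derivative $r$ is negative and periodic, and it solves $r'+r^2=y^2/4+p(0,\cdot)$. Evaluating at the extrema of $r$ gives $r=-y/2+O(1/y)$, which proves the claim.

Since $\varphi(0,-L/2)=e^{yL/4}e_+$, we obtain, uniformly in $x$,
$$\varphi(0,x)=e_+e^{-yL/4}e^{-\tilde yx}(1+o(1)).$$

Let $B$ be a standard Brownian motion. The heat kernel on $\mathbb T$ at time $s\le T$ has squared $L^2$ norm at most $Cs^{-1/2}$. Hence
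$$\mathbb E\int_0^T|v(s,B_s-cs)|\,ds\le C\|v\|_2\qquad\text{for all }v\in L^2,\ c\in\mathbb R.\tag{4.3}$$
Apply the Feynman–Kac formula to $\varphi$ between two interior times, and send these times to $0$ and $T$. The limit is justified by Section 3.2, by $w\le0$, and by (4.3). The Cameron–Martin formula then gives
$$\varphi(T,0)=(1+o(1))\,e_+e^{-yL/4}e^{\tilde y^2T/2}\;\mathbb E\exp\int_0^Tw(T-s,B_s-\tilde ys)\,ds.$$

As $y\to\infty$, the last integral converges in probability to $\frac1L\iint w=-NT/L$. For trigonometric polynomials in $x$ with continuous coefficients, convergence to the spatial average is the Riemann–Lebesgue lemma, applied pathwise. The general case follows from (4.3).

Since $w\le0$, the expectation tends to $e^{-NT/L}$. By (4.2), this cancels the correction in $e^{\tilde y^2T/2}$, so
$$\varphi(T,0)\sim e_+e^{-yL/4+y^2T/2}.$$

On the other hand, (3.4) gives $z\psi_2^+(T,0)=e^{i\kappa-yL/4}-e^{yL/4}$. Hence $\varphi(T,0)\sim-z^{-1}e^{yL/4+y^2T/4}$, and
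$$e_+(iy)\sim-z^{-1}e^{yL/2-y^2T/4}.$$
We have $d=1$ in the delta case and $d(iy)\sim e^{yL/2}/y$ in the flat case. Inserting these in (4.1) completes the proof. ∎

The function $F$ has no zeros and is real on the positive imaginary axis, so it is positive there. Let $f=\log F$ be the branch that is real on this axis. It has the regularity and the symmetry stated in Proposition 4.1, and its real part on $\mathbb R$ is $\log\mathsf g_z+h$.

Near $0$, $F$ is a nonzero holomorphic function, multiplied by $(-ik)^{-2}$ in the flat case. Hence
$$\sigma(0^+)=0\ \text{ (delta)},\qquad\sigma(0^+)=-\pi\ \text{ (flat)}.\tag{4.4}$$

### 4.3. The value of $\sigma$ on the bands

Since $\mathcal E^\beta>0$ on the bands, $\sigma$ is a constant odd multiple of $\pi$ on each band. We identify this constant by sending $z\to0$.

By (4.1),
$$F=-\mathsf g_1\cdot\big(-(ze_+)^2/d\big)^\beta e^{ikL},$$
and $ze_+$ is the second entry of $W(T)^{-1}(z,\,e^{i\kappa}-M_{11}(T))$. These expressions also make sense at $z=0$. By Lemma A.1 and the continuity of $w_z$, the matrices $W(T)$, $M(0)$, and $M(T)$ are jointly continuous in $(z,k)\in[0,\infty)\times\mathbb C$.

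Fix $n\ge0$ and let $c_n(z)$ be the $(n+1)$-th positive zero of $\Delta$. It lies in the $n$-th band. All zeros of $\Delta$ are real, simple, and nonzero, so $c_n$ is continuous by Hurwitz's theorem.

For $k\in\mathbb H$, the number $e^{i\kappa}$ is the eigenvalue of $M$ in the open unit disc. Near $c_n(z)$ it equals $\Delta/2+i(-1)^n\sqrt{1-\Delta^2/4}$. Thus $F$ is jointly continuous and nonzero along the segments from $i$ to $c_n(z)$. It follows that $\sigma(c_n(z))$ is continuous on $z\ge0$, and hence constant.

At $z=0$ we have $p=0$ and $\kappa=kL/2$. Then $ze_+=2i\sin(kL/2)e^{k^2T/4}$, and $d$ is $1$ or $\frac2k\sin(kL/2)$. In both cases $F=(1-e^{ikL})^2$. On the $n$-th band this gives $\operatorname{Im}f=kL-(2n+1)\pi$. Therefore, for every $z>0$,
$$\sigma=(2n+1)\pi\quad\text{on the $n$-th band}.\tag{4.5}$$

### 4.4. Counting critical points

We use the following form of Liouville's theorem.

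**Lemma 4.4.** *Let $j\in\{1,2\}$. An entire function $\Phi$ with $|\Phi(k)|\le C\big((1+|k|^2)/|\operatorname{Im}k|\big)^j$ is a polynomial of degree at most $j$.*

*Proof.* On $|k|=\rho\ge1$ we have $|\rho^2-k^2|=2\rho|\operatorname{Im}k|$, so $|(\rho^2-k^2)^j\Phi|\le C\rho^{3j}$. By the maximum principle, $|\Phi|\le C\rho^j$ on $|k|\le\rho/2$. ∎

Set $G=\beta\mathcal E'/\mathcal E$. On the bands $G=h'$, and on the gaps $G=-i\sigma'$. Near an edge, $G=O(|k-k_*|^{-1/2})$. Lemma 4.2 and the gradient estimate for harmonic functions give
$$|G(k)|\le C(1+|k|^2)/\operatorname{Im}k.\tag{4.6}$$

Since $h$ vanishes at the edges, the $n$-th band contains a zero $r_n$ of $G$. We choose these zeros so that $r_{-n-1}=-r_n$. Let $\nu$ equal $\frac12$ on the gaps, $0$ on each $(k_n^+,r_n)$, and $1$ on each $(r_n,k_{n+1}^-)$. Define
$$R(k)=\exp\int_{\mathbb R}\Big(\frac1{s-k}-\frac s{1+s^2}\Big)\nu(s)\,ds.$$
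This function maps $\mathbb H$ into $\mathbb H$, so it also obeys the bound (4.6). Its argument on $\mathbb R$ is $\pi\nu$. It vanishes like a square root at each edge and has a simple pole at each $r_n$.

Hence $\Pi=GR$ is real on $\mathbb R$ and bounded near the edges and the points $r_n$. By reflection it is entire, and by Lemma 4.4 its degree is at most two. Since $\nu(-s)=1-\nu(s)$, we have $R(-\bar k)=-\overline{R(k)}$. The function $G$ has the same symmetry. Thus
$$\Pi(k)=\gamma_0+\gamma_2k^2,\qquad\gamma_0,\gamma_2\in\mathbb R.$$

On the gaps, $\sigma'=\Pi/|R|$. By (4.5), $\sigma$ gains $2\pi$ across every gap with $n\ge1$. So $\Pi$ is positive at arbitrarily large points, and $\gamma_2\ge0$.

By (4.4) and (4.5), $\sigma$ also has a positive net gain across $(0,k_0^+)$. So $\Pi$ is positive somewhere in this interval. Therefore $\Pi>0$ on $[k_0^+,\infty)$. We draw three conclusions.

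- On the $n$-th band, $n\ge0$, the derivative $h'=\Pi/R$ is positive before $r_n$ and negative after $r_n$. Hence $h>0$ there.
- On each gap with $n\ge1$, $\sigma$ increases strictly from $(2n-1)\pi$ to $(2n+1)\pi$.
- On $(0,k_0^+)$, $\sigma$ starts at a nonpositive value, possibly decreases, and then increases strictly to $\pi$.

Since $h$ is even, this proves parts (a) and (b) of Proposition 4.1.

### 4.5. The decay of $f$

For $k\ge k_0^+$, part (b) gives $|\sigma-2\theta_z|\le\pi$. Since $2\theta_z-kL$ is bounded, $\operatorname{Im}f$ is bounded on $\mathbb R\setminus\{0\}$. Let $f_0$ be holomorphic on $\mathbb H$, with imaginary part the Poisson integral of these boundary values. Then $|f_0'|\le C/\operatorname{Im}k$.

The function $\operatorname{Im}(f-f_0)$ vanishes on $\mathbb R\setminus\{0\}$ and is bounded near $0$. So $f-f_0$ extends by reflection to an entire function. The derivative $f'=G+\mathsf g_z'/\mathsf g_z+iL$ obeys the bound (4.6), so Lemma 4.4 shows that $f-f_0$ is a polynomial. By Lemma 4.3 this polynomial is $O(\log y)$ at $k=iy$, so it is constant.

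Thus $|f'|\le C/\operatorname{Im}k$. As $\rho\to\infty$, the functions $k\mapsto f(\rho k)$ are locally bounded on $\mathbb H$ and tend to $0$ on the imaginary axis. By Vitali's theorem they tend to $0$ on $\mathbb H$. Also,
$$|f(\rho e^{i\omega})|\le|f(i\rho)|+C\log(2/\sin\omega).$$
Dominated convergence gives part (c). This completes the proof of Proposition 4.1. ∎

## 5. The concave problem: Proof of Theorem 2.1

### 5.1. Rewriting the functional

Set $S(\theta,m)=\int_0^m\log|2\sin(\theta+is)|^2ds$. Since $|2\sin(\theta+is)|=e^s|1-e^{2i\theta-2s}|$, we have
$$S(\theta,m)=m^2+\operatorname{Re}\mathrm{Li}_2(e^{2i\theta-2m})-\operatorname{Re}\mathrm{Li}_2(e^{2i\theta})=m^2+O(\sqrt m).\tag{5.1}$$
The last bound holds because $\mathrm{Li}_2$ is $\frac12$-Hölder on the closed unit disc.

Let $P$ be the piecewise linear interpolation of $\theta^2$ at the points of $\pi\mathbb Z$. It is even and convex, with slope $(2n+1)\pi$ on $(\pi n,\pi(n+1))$. The Fourier series of the second Bernoulli polynomial gives
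$$\operatorname{Re}\mathrm{Li}_2(e^{2i\theta})=\tfrac{\pi^2}6+\theta^2-P(\theta).$$
For $\kappa\in\mathcal K_L$ and real $k$, it follows that
$$S(\theta,m)=P(\theta)-kL\theta+\frac{k^2L^2}4-\frac{\pi^2}6+\operatorname{Re}\Xi_\kappa,\qquad\Xi_\kappa=\mathrm{Li}_2(e^{2i\kappa})-\Big(\kappa-\frac{kL}2\Big)^2.$$

By the maximum principle, $\operatorname{Im}\kappa\ge\frac L2\operatorname{Im}k$. Hence $\Xi_\kappa$ is holomorphic on $\mathbb H$ and continuous on $\overline{\mathbb H}$. On $|k|=\rho$,
$$|\Xi_\kappa-\Xi_{\kappa_z}|\le C\rho^{-1/2}e^{-L\operatorname{Im}k/2}+C\rho^{-2}.$$
The integral of this bound over the semicircle tends to $0$. By Cauchy's theorem, as $\rho\to\infty$,
$$\int_{-\rho}^\rho\big(S(\theta,m)-S(\theta_z,m_z)\big)dk=\int_{-\rho}^\rho\big(P(\theta)-P(\theta_z)-kL(\theta-\theta_z)\big)dk+o(1).\tag{5.2}$$

### 5.2. Optimality of the quasimomentum

Apply Cauchy's theorem to $f\cdot(\kappa-\kappa_z)$ on the same half disc. The semicircle contributes $o(1)$, by Proposition 4.1(c) and $\kappa-\kappa_z=O(1/|k|)$. Taking imaginary parts gives
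$$\int_{-\rho}^\rho\big((\log\mathsf g_z+h)(m-m_z)+(kL-\sigma)(\theta-\theta_z)\big)dk=o(1).$$
Combine this with (5.2), and use $hm_z=0$. We obtain
$$\beta\pi\big(\mathcal Y_z(\kappa_z)-\mathcal Y_z(\kappa)\big)=\lim_{\rho\to\infty}\int_{-\rho}^\rho\Big(hm+\big[P(\theta)-P(\theta_z)-\sigma(\theta-\theta_z)\big]\Big)dk.\tag{5.3}$$
The integrand is convex in $(\theta,m)$, so $\mathcal Y_z$ is concave.

The integrand is even in $k$, and we claim that it is nonnegative. First, $hm\ge0$. For $k\ge k_0^+$, Proposition 4.1(b) says that $\sigma$ is a subgradient of $P$ at $\theta_z$, so the bracket is nonnegative. For $0<k<k_0^+$ we have $\theta_z=0$. There $\theta\ge0$, because $\theta$ is odd and nondecreasing, so the bracket is at least $(\pi-\sigma)\theta\ge0$. Hence $\kappa_z$ is a maximizer.

Suppose that $\kappa$ is also a maximizer. The strict inequalities in Proposition 4.1 force $m=0$ on the bands and $\theta=\theta_z$ on the gaps. Then $(\kappa-\kappa_z)^2$ is real on $\mathbb R$. It extends to an entire function that vanishes at infinity, so $\kappa=\kappa_z$. Together with Section 3.3, this proves part (b).

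### 5.3. The value of the maximum

Let $Y(z)=\max\mathcal Y_z$. Since $\mathcal Y_z=\mathcal Y_1+N(\kappa)\log z$, the function $Y$ is convex in $\log z$ with subgradient $N(\kappa_z)$. By (3.6), this subgradient equals $zQ(w_z)$ and is continuous. Hence $Y'(z)=Q(w_z)$.

Likewise, $\Psi$ is concave with the continuous supergradient $Q(w_z)$. Hence $\Psi'=Y'$.

It remains to match the constants. We have $0\le\Psi(z)\le za_0$. Testing with $\kappa=kL/2$ and using $|\sin(\theta+is)|\ge\sinh s$, we get
$$0\le Y(z)\le\frac1{\beta\pi}\int_{\mathbb R}dk\int_0^\infty ds\;\log_+\frac{\mathsf g_z(k)}{4\sinh^2s}.$$
The inner integral is at most $C\min\{\sqrt{\mathsf g_z},\,1+\log_+^2\mathsf g_z\}$. By dominated convergence, $Y(z)\to0$ as $z\to0$. Thus $Y=\Psi$, which proves part (a).

For part (c), testing (2.1) with constant potentials gives $zQ(w_z)\le\Psi(z)=O(\log^2z)$ as $z\to\infty$. So the continuous function $z\mapsto Q(w_z)$ takes every value $a\in(0,a_0)$. At such a $z$, we have $\phi(a)=\Psi(z)-za$. For every $z$, we have $\phi(a)\ge\Psi(z)-za$. Hence
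$$\phi(a)=\max_{z>0}\{\Psi(z)-za\}.$$
Inserting (2.3) and maximizing first over $z$ gives the stated formula. The last display also shows that $\phi$ is convex and nonincreasing on $(0,a_0)$, and hence continuous there. The limit of the probability now follows from Lemma A.2. ∎

## 6. The deep lower tail: Proof of Corollary 2.3

### 6.1. The scaling limit

Let $z\in[e^H,H^3e^H]$. Write $k=\sqrt{2H/T}\,x$ and $\kappa(k)=\frac{\beta H}2\tilde\kappa(x)$. This identifies $\mathcal K_L$ with $\mathcal K_{8\lambda/\pi}$. In this section, $\theta+im$ denotes the boundary value of $\tilde\kappa$. By (5.1),
$$\mathcal Y_z(\kappa)=\frac{\beta}{4\pi}\sqrt{\frac2T}\,H^{5/2}\big(\mathcal Q(m)+\mathrm{err}\big),\qquad|\mathrm{err}|\le\frac{C\log H}H\int\big((1+|\log|x||)\,m+\sqrt m\big)dx.$$
The last integral is at most $C(1+\int(m^2+x^2m))$. Also, $\int(m^2+x^2m)\le C-2\mathcal Q(m)$. The error therefore does not affect the limit of the maximum, and $H^{-5/2}\Psi(z)$ converges to the right side of (2.4).

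Since $\Psi(z)=\inf_a\{\phi(a)+za\}$ and $\phi$ is nonincreasing on $(0,a_0)$, we have
$$\Psi(e^H)\le\phi(e^{-H})+1,\qquad\Psi(H^3e^H)\ge\min\{\phi(e^{-H}),H^3\}.$$
These two inequalities give (2.4).

### 6.2. The threshold

Let $m_0=(1-x^2)_+$ and $\theta_\lambda=\frac{4\lambda}\pi x+\mathcal Hm_0$. Completing the square gives
$$\mathcal Q(m)=\frac{16}{15}-\|m-m_0\|_2^2-2\int(x^2-1)_+\,m\,dx.\tag{6.1}$$
Since $\mathcal H$ is an isometry, $\|m-m_0\|_2=\|\theta-\theta_\lambda\|_2$. A direct calculation gives
$$\theta_\lambda'(x)=\frac4\pi(\lambda-1)+\frac{2x}\pi\log\Big|\frac{1+x}{1-x}\Big|.$$
The second term increases from $0$ on $(0,1)$ and exceeds $4/\pi$ on $(1,\infty)$.

If $\lambda\ge1$, then $\theta_\lambda$ is nondecreasing. So $m_0$ is admissible and $\Theta(\lambda)=1$.

If $\lambda<1$, then $\theta_\lambda$ is negative on an interval $(0,b)$, vanishes at $b$, and increases on $(b,\infty)$. Set $v_\lambda=-\theta_\lambda\mathbf 1_{[-b,b]}$. Every admissible $\theta$ is odd and nonnegative on $(0,\infty)$, so
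$$1-\Theta(\lambda)\ge\tfrac{15}{16}\|v_\lambda\|_2^2>0.\tag{6.2}$$

### 6.3. The order of the transition

Let $\eta=1-\lambda\downarrow0$. We have $\theta_\lambda(x)=\frac4\pi(-\eta x+x^3/3)+O(x^5)$, so $b^2\sim3\eta$. Therefore
$$\frac{15}{16}\|v_\lambda\|_2^2\sim\frac{15}{16}\Big(\frac4{3\pi}\Big)^2\int_{-b}^bx^2(b^2-x^2)^2dx=\frac{16\,b^7}{63\pi^2}\sim\frac{48\sqrt3}{7\pi^2}\eta^{7/2}.\tag{6.3}$$

To show that (6.2) is asymptotically sharp, set $\lambda'=\lambda-\eta^2$, $v=v_{\lambda'}$, and $u=-\mathcal Hv$. The function $v$ is odd, has support of length $O(\eta^{1/2})$, and has Lipschitz constant $O(\eta)$. Hence $u$ is even and Hölder continuous, and $\|u\|_\infty\to0$. Since $\int v=0$,
$$|u^{(j)}(x)|\le C\eta^{5/2}|x|^{-2-j}\qquad\text{for }|x|\ge\tfrac14,\ j=0,1,2.$$

Let $\chi$ be a smooth even cutoff with values in $[0,1]$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. For small $\eta$, the function $m=m_0+\chi u$ is nonnegative. The corresponding $\theta$ is
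$$\theta=(\theta_{\lambda'}+v)+\tfrac4\pi\eta^2x-\mathcal H\big((1-\chi)u\big).$$
The first term is nondecreasing. By the Sobolev inequality, the derivative of the last term is $O(\eta^{5/2})$ uniformly. So $\theta$ is nondecreasing for small $\eta$, and $m$ is admissible. By (6.1),
$$1-\Theta(\lambda)\le\tfrac{15}{16}\|\chi u\|_2^2\le\tfrac{15}{16}\|v_{\lambda'}\|_2^2.$$
Together with (6.2) and (6.3), this proves the first statement in (2.5).

For the second statement, test with $\tilde\kappa=\frac{4\lambda}\pi\sqrt{x^2-2}$, which gives $\mathcal Q=4\lambda-O(\lambda^2)$. Conversely, a constant potential gives $\phi(e^{-H})\le\frac L{2T}(H+\log a_0)^2$. By (2.4), this yields $\Theta(\lambda)\le\frac{15}4\lambda$. ∎

## Appendix A. The kernel and the large deviation principle

The arguments here adapt to the ring the series estimates and the chaos approach used on the line in [LT21] and [Tsa23, Appendix B].

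**Lemma A.1.** *Let $X$ be the Brownian bridge on $\mathbb T$ from $(s,x')$ to $(t,x)$, where $0\le s<t\le T$. Then*
$$\frac{K_w}{K_0}(s,x';t,x)=\mathbb E\,e^{\int_s^tw(r,X_r)dr}=\sum_{n\ge0}\frac{\langle\mu_n,w^{\otimes n}\rangle}{n!},\qquad\|\mu_n\|_2^2\le\frac{n!\,C^{n+1}(t-s)^{n/2}}{\Gamma(\frac{n+1}2)},$$
*where $\mu_n$ is the joint density of $X$ at $n$ times. The ratio is continuous in the endpoints. It is smooth in $w\in L^2$, uniformly in the endpoints, and it tends to $1$ uniformly as $t-s\to0$.*

*Proof.* The identities are the Duhamel expansion and the Feynman–Kac formula, once the bound is known. Condition on the winding number of the bridge, and let $s=s_0<s_1<\dots<s_{n+1}=t$. Given its position at time $s_{i-1}$, the lifted bridge at time $s_i$ is Gaussian with variance
$$\tau_i=\frac{(s_i-s_{i-1})(t-s_i)}{t-s_{i-1}}.$$
Its density modulo $L$ is at most $C\tau_i^{-1/2}$. Hence
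$$\int_{\mathbb T^n}\mu_n^2\le\sup_{\mathbb T^n}\mu_n\le C^n(t-s)^{1/2}\prod_{i=1}^{n+1}(s_i-s_{i-1})^{-1/2}.$$
Integrating over the times gives the bound. Continuity in the endpoints follows by approximating $w$ by continuous functions. The other claims follow directly from the bound. ∎

**Lemma A.2.** *The variable $Z_\varepsilon(T,0)$ satisfies the large deviation principle with speed $\varepsilon^{-1}$ and good rate function $\phi$.*

*Proof.* Take $s=0$ and $(t,x)=(T,0)$ in Lemma A.1. Take $x'=0$ in the delta case. In the flat case, average $\mu_n$ over $x'$ with the weight $K_0$. Then
$$Q(w)=a_0\sum_n\frac{\langle\mu_n,w^{\otimes n}\rangle}{n!},\qquad Z_\varepsilon(T,0)=a_0\sum_n\frac{\varepsilon^{n/2}I_n(\mu_n)}{n!},$$
where $I_n$ is the multiple Wiener integral.

Fix an orthonormal basis of $L^2$. For $n\le j$, let $\mu_n^j$ be the projection of $\mu_n$ onto tensors of the first $j$ basis vectors. For $n>j$, set $\mu_n^j=0$. Define $Q^j$ and $Z_\varepsilon^j$ with these kernels. For each $r>0$,
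$$\delta_j(r):=a_0\sum_n\frac{r^{n/2}\|\mu_n-\mu_n^j\|_2}{\sqrt{n!}}\longrightarrow0\qquad\text{as }j\to\infty.$$

We have $|Q-Q^j|\le\delta_j(r)$ on $\{\|w\|_2^2\le r\}$. Hypercontractivity in $L^{r/\varepsilon}$ and Markov's inequality give, for small $\varepsilon$,
$$\mathbb P\big[|Z_\varepsilon(T,0)-Z_\varepsilon^j|>e\,\delta_j(r)\big]\le e^{-r/\varepsilon}.$$
Finally, $Z_\varepsilon^j$ is a polynomial in $j$ independent centered Gaussians of variance $\varepsilon$, and its coefficients converge to those of $Q^j$. So it satisfies the large deviation principle obtained by contraction through $Q^j$. The lemma follows by exponentially good approximation [DZ98, Section 4.2.2]. ∎
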